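\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{enumitem,array}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\pe}{\mathbb{P}}
\newcommand{\En}{\boldsymbol{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Sp}{\mathcal{S}'(\R^d)}
\DeclareMathOperator{\Var}{Var}

\title{A short proof of the diffraction theorem\\ for randomly perturbed atomic measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Antezana and Scazzola determined when the autocorrelation of a translation bounded atomic measure survives independent, identically distributed displacements. Unless the displacement is deterministic, this happens exactly when the squared moduli of the weights have a density. We give a short, elementary proof of their criterion and of their diffraction formulas, under the same hypotheses and including random marks. After a decomposition into positive parts, the pair sum in the observed window increases with the radius, and its variance is at most a constant times the volume. A single second moment argument therefore replaces it by its mean, which is computed by dominated convergence. No estimate for the atoms that cross the boundary, and no almost-sure comparison of windows, is needed.
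\end{abstract}

\tableofcontents

\section{Introduction}

The diffraction of a configuration of scatterers is the Fourier transform of its autocorrelation, a volume average over pairs of scatterers \cite{BG}. Does this average still exist when every scatterer is moved at random? Hof~\cite{Hof} and Baake, Birkner and Moody~\cite{BBM} obtained positive answers for classes of uniformly discrete sets. Antezana and Scazzola~\cite{AS} showed that for weighted configurations the answer can be negative, and they found the exact criterion. The purpose of this note is to prove their theorem by a simpler argument.

We follow the notation of~\cite{AS}. Let $B_R(x)$ be the closed ball with center $x$ and radius $R$, put $B_R=B_R(0)$, and let $m_d$ be Lebesgue measure on $\R^d$. A complex Radon measure $\nu$ is \emph{translation bounded} (TB) if $\|\nu\|_{\mathrm{TB}}:=\sup_x|\nu|(B_1(x))$ is finite, and a family is \emph{uniformly TB} if these norms are bounded. Set
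\[
 \nu_R:=\nu|_{B_R},\qquad \widetilde{\nu}(H):=\overline{\nu(-H)},\qquad
 \gamma_\nu^{(R)}:=\frac{\nu_R*\widetilde{\nu_R}}{m_d(B_R)}\quad(R\ge1).
\]
The \emph{autocorrelation} $\gamma_\nu$ is the vague limit of $\gamma_\nu^{(R)}$ as the real parameter $R$ tends to infinity, if there is one. Throughout, we fix a TB measure
\[
 \mu=\sum_{p\in X}\mu(p)\,\delta_p,\qquad \mu(p)\in\C\setminus\{0\},
\]
with $X\subseteq\R^d$ locally finite.

\subsection{Main results}

The five theorems below are due to Antezana and Scazzola. The first four are Theorems~1.1--1.4 of~\cite{AS}. The fifth combines their Theorem~1.6 and Corollary~7.8 with their extension to general finite marks. When measures are said to converge almost surely, the null set does not depend on the test function.

Let $(\xi_p)_{p\in X}$ be i.i.d.\ copies of a random vector $\xi$ with an arbitrary law $\pe_\xi$, and put
\[
 \mu_\xi:=\sum_{p\in X}\mu(p)\,\delta_{p+\xi_p},\qquad \kappa:=\pe_\xi*\widetilde{\pe_\xi}.
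\]

\paragraph{The existence criterion.}
Define the diagonal energy and its normalization by
\[
 \En_R:=\sum_{p\in X\cap B_R}|\mu(p)|^2,\qquad e_R:=\frac{\En_R}{m_d(B_R)}.
\]
The limit $\En:=\lim_{R\to\infty}e_R$, which may fail to exist, is the \emph{diagonal energy density}.

\begin{teo}\label{thm:criterion}
Assume that $\gamma_\mu$ exists.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\En$ exists, then $\mu_\xi$ almost surely has the autocorrelation
\[
 \gamma_{\mu_\xi}=\gamma_\mu*\kappa+\En\,(\delta_0-\kappa).
\]
\item If $\En$ fails to exist and $\xi$ is not almost surely constant, then $\mu_\xi$ almost surely has no autocorrelation.
\end{enumerate}
\end{teo}

\paragraph{Corrected limits and diffraction.}
Both cases come from one asymptotic formula. It can also be written with the observed energy $\En_{\xi,R}:=\sum_{p}|\mu(p)|^2\one_{B_R}(p+\xi_p)$.

\begin{teo}\label{thm:corrected}
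If $\gamma_\mu$ exists, then almost surely
\begin{equation}\label{eq:corrected}
 \gamma_{\mu_\xi}^{(R)}-e_R\,(\delta_0-\kappa)\longrightarrow\gamma_\mu*\kappa
 \qquad\text{vaguely and in }\Sp.
\end{equation}
The same holds with $\En_{\xi,R}/m_d(B_R)$ in place of $e_R$.
\end{teo}

\begin{teo}\label{thm:TB}
Whether or not $\gamma_\mu$ exists, the family $(\gamma_{\mu_\xi}^{(R)})_{R\ge1}$ is almost surely uniformly TB.
\end{teo}

\begin{teo}\label{thm:diffraction}
Let $\varphi_\xi(\lambda):=\e\,e^{-2\pi i\langle\lambda,\xi\rangle}$. If $\gamma_\mu$ and $\En$ exist, then almost surely
\[
 \widehat{\gamma_{\mu_\xi}^{(R)}}\longrightarrow\widehat{\gamma_{\mu_\xi}}
 =|\varphi_\xi|^2\,\widehat{\gamma_\mu}+\En\,(1-|\varphi_\xi|^2)\,m_d
 \qquad\text{in }\Sp.
\]
\end{teo}

\paragraph{Independent marks.}
Let $(\Theta_p)_{p\in X}$ be i.i.d.\ copies of a random complex measure $\Theta$ with $|\Theta|(\R^d)\le C$ for a constant $C$. With $\tau_p$ denoting translation by $p$, put
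\[
 \mu_\Theta:=\sum_{p\in X}\mu(p)\,\tau_p\Theta_p,\qquad
 \theta:=\e\Theta,\qquad \kappa:=\theta*\widetilde\theta,\qquad M:=\e(\Theta*\widetilde\Theta).
\]
Displacements correspond to $\Theta=\delta_\xi$. We speak of \emph{atomic marks} when $\Theta_p=\sum_k\alpha_{p,k}\delta_{\xi_{p,k}}$, where the finite or infinite lists $(\alpha_{p,k},\xi_{p,k})_k$ are i.i.d.\ in $p$, $\sum_k|\alpha_{p,k}|\le C$, and $c_\Theta:=\e\sum_k|\alpha_{p,k}|^2>0$. For such marks let
\[
 \En_{\Theta,R}:=\frac1{c_\Theta}\sum_{p\in X}|\mu(p)|^2\sum_k|\alpha_{p,k}|^2\,\one_{B_R}(p+\xi_{p,k}).
\]

\begin{teo}\label{thm:marks}
Assume that $\gamma_\mu$ exists. The following statements hold almost surely.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\gamma_{\mu_\Theta}^{(R)}-e_R\,(M-\kappa)\to\gamma_\mu*\kappa$ vaguely and in $\Sp$. For atomic marks, $e_R$ may be replaced by $\En_{\Theta,R}/m_d(B_R)$.
\item If $\En$ exists, then $\mu_\Theta$ has the autocorrelation $\gamma_\mu*\kappa+\En\,(M-\kappa)$, and
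\[
 \widehat{\gamma_{\mu_\Theta}^{(R)}}\longrightarrow\widehat{\gamma_{\mu_\Theta}}
 =|\widehat\theta|^2\,\widehat{\gamma_\mu}+\En\,\Var(\widehat\Theta)\,m_d\qquad\text{in }\Sp.
\]
\item If $\Theta$ is deterministic, then $\gamma_{\mu_\Theta}=\gamma_\mu*\kappa$. If $\Theta$ is not deterministic and $\En$ fails to exist, then $\mu_\Theta$ has no autocorrelation.
\end{enumerate}
\end{teo}

\subsection{Relation with previous results}

Hof~\cite{Hof} treats uniformly discrete sets under a frequency condition and a first moment assumption. Theorem~2 of~\cite{BBM} treats sets of finite local complexity along a subsequence of windows. The only earlier proof we know in the present generality is that of~\cite{AS}.

That proof applies a law of large numbers to the atoms that \emph{start} in $B_R$. Since $\gamma_{\mu_\xi}^{(R)}$ is formed from the atoms that \emph{end} in $B_R$, a second almost-sure theorem is needed to compare the two windows, and this in turn requires control of the atoms crossing the boundary.

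Our observation is that the law of large numbers can be proved directly for the atoms that end in $B_R$. The pair sum then runs over all of $X\times X$, but its variance is controlled by the expected mass in the window, regardless of where that mass comes from. Reducing at once to positive measures makes the sum monotone in $R$, settles all questions of convergence, and turns the variance estimate into the expansion of a square. The resulting strong law, Theorem~\ref{thm:centering}, involves neither starting positions nor identical distributions. These enter only in the computation of a mean. Table~\ref{tab} compares the two arguments.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{@{}>{\raggedright\arraybackslash}p{3.1cm}>{\raggedright\arraybackslash}p{5.8cm}>{\raggedright\arraybackslash}p{5.4cm}@{}}
\hline
 & Antezana and Scazzola~\cite{AS} & This note\\
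\hline
Crossing mass & estimated in mean and almost surely (Lemma~3.10) & not used\\
Change of window & almost-sure comparison of random pair sums (Theorem~4.1) & deterministic, for fixed shifts (Lemma~\ref{lem:shift})\\
Centering & in the original window, with a separate strong law for the increments (Theorem~4.2) & in the observed window, by monotonicity (Theorem~\ref{thm:centering})\\
Variance & conditional row and column bounds, complex covariances (Lemmas~4.3 and~4.4) & one moment bound and Tonelli's theorem (Lemmas~\ref{lem:local} and~\ref{lem:square})\\
\hline
\end{tabular}
\caption{The probabilistic steps of the two proofs.}\label{tab}
\end{table}

The individual tools are known. Passing to positive parts and interpolating by monotonicity is the method of Etemadi~\cite{Etemadi}, and the radii $n^2$ are also used in~\cite{AS}. Lemma~\ref{lem:square} is the usual bound of the second moment method \cite[Ch.~4]{AlonSpencer}; terms are grouped by a shared site in \cite[Lemma~4.4]{AS} as well. Lemma~\ref{lem:shift} is a standard boundary argument, and windows were already compared in mean in \cite[Prop.~2]{BBM}. Proposition~\ref{prop:TB} uses the idea of \cite[Lemma~6.1]{AS}, which goes back to the translation boundedness of positive, positive definite measures \cite[Sec.~4]{BF}. The separation of the diagonal in the mean is classical. The deductions of the criterion and the diffraction formulas from the corrected limit follow~\cite{AS}, but no result of that paper is assumed. Its local growth bounds and its examples are separate results, which we neither use nor reprove.

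\subsection{Organization of the paper}

Section~\ref{sec:prelim} contains conventions and two standard lemmas. Section~\ref{sec:centering} proves the strong law and Theorem~\ref{thm:TB}. Section~\ref{sec:auto} computes the mean and completes the proof of Theorems~\ref{thm:criterion} and~\ref{thm:corrected}. Sections~\ref{sec:diff} and~\ref{sec:marks} deal with diffraction and with marks.

\section{Preliminaries}\label{sec:prelim}

We write $A\lesssim B$ if $A\le cB$ for a deterministic constant $c$ independent of $R\ge1$.

\subsection{Translation bounded measures}

If $\sigma$ is TB and $a>0$ is fixed, covering by unit balls gives
\begin{equation}\label{eq:shell}
 \sup_x|\sigma|(B_R(x))\lesssim R^d,\qquad
 |\sigma|\bigl(\{x:R-a\le\|x\|\le R+a\}\bigr)\lesssim R^{d-1}.
\end{equation}
The convolution of a TB measure with a finite measure is TB. The measure
\[
 \varepsilon:=\sum_{p\in X}|\mu(p)|^2\delta_p\le\|\mu\|_{\mathrm{TB}}\,|\mu|
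\]
is TB, so $e_R=\varepsilon(B_R)/m_d(B_R)$ is bounded. Also $\|\gamma_\mu^{(R)}\|_{\mathrm{TB}}\le\|\mu\|_{\mathrm{TB}}\,|\mu|(B_R)/m_d(B_R)\lesssim1$, so $\gamma_\mu$ is TB whenever it exists.

\subsection{Random measures and almost-sure convergence}

A random finite measure $\eta$ is one for which $\eta(H)$ is a random variable for each Borel set $H$. Its total variation can be computed from partitions in a countable generating algebra. Hence $|\eta|$, $(\operatorname{Re}\eta)^\pm$ and $(\operatorname{Im}\eta)^\pm$ are measurable functions of $\eta$.

The first lemma, a variant of \cite[Lemma~2.1]{AS}, lets us treat one test function at a time.

\begin{lem}\label{lem:test}
Let $(\sigma^{(R)})_{R\ge1}$ be random measures that are almost surely uniformly TB. Suppose that, for each fixed $f\in C_c(\R^d)$, we have $\sigma^{(R)}(f)\to0$ almost surely. Then almost surely $\sigma^{(R)}\to0$ vaguely and in $\Sp$.
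\end{lem}

\begin{proof}
Let $\|f\|_*:=\sup_x(1+\|x\|)^{d+1}|f(x)|$. There is a countable set $\mathcal D\subset C_c(\R^d)$ whose closure in this norm contains $C_c(\R^d)$ and $\mathcal S(\R^d)$. Almost surely, $\sigma^{(R)}(f)\to0$ for all $f\in\mathcal D$. Uniform translation boundedness gives $\sup_R|\sigma^{(R)}(f)|\le c(\omega)\|f\|_*$, so the convergence extends to the closure.
\end{proof}

\begin{lem}\label{lem:monotone}
Let $(T_R)_{R\ge1}$ be integrable real random variables, non-decreasing in $R$, with
\[
 \Var T_R\lesssim R^d,\qquad \e(T_{R+1}-T_R)\lesssim R^{d-1}.
\]
Then $T_R-\e T_R=o(R^d)$ almost surely.
\end{lem}

\begin{proof}
The series $\sum_n n^{-4d}(T_{n^2}-\e T_{n^2})^2$ has finite mean, so its terms tend to zero almost surely. For $n^2\le R\le(n+1)^2$, monotonicity gives
\[
 |T_R-\e T_R|\le\max_{k\in\{n,n+1\}}|T_{k^2}-\e T_{k^2}|+\e\bigl(T_{(n+1)^2}-T_{n^2}\bigr)
 =o(n^{2d})+O(n^{2d-1}).\qedhere
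\]
\end{proof}

\section{Centering in the observed window}\label{sec:centering}

In this section $(\eta_p)$ is any countable family of independent random complex measures such that
\begin{equation}\label{eq:hyp}
 |\eta_p|(\R^d)\le b\ \text{ for a constant }b,\qquad\text{and}\qquad \sum_p\e|\eta_p|\ \text{ is TB}.
\end{equation}
Put $\rho:=\sum_p|\eta_p|$. Since $\e\rho(B_n)<\infty$ for all $n$, almost surely $\rho$ is locally finite and $\nu:=\sum_p\eta_p$ is a Radon measure with $|\nu|\le\rho$.

The choice $\eta_p=\mu(p)\tau_p\Theta_p$ satisfies~\eqref{eq:hyp}, with $b=C\|\mu\|_{\mathrm{TB}}$ and $\e\rho=|\mu|*\e|\Theta|$. So everything below applies to $\nu=\mu_\Theta$, and in particular to $\nu=\mu_\xi$.

\begin{teo}\label{thm:centering}
Let $f$ be a bounded Borel function with bounded support. Then $\e\gamma_\rho^{(R)}(|f|)\lesssim1$, and
\[
 \gamma_\nu^{(R)}(f)-\e\gamma_\nu^{(R)}(f)\longrightarrow0\qquad\text{almost surely}.
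\]
\end{teo}

\subsection{Two moment bounds}

After multiplying by constants, we may assume that $b=1$ and $|f|\le\one_{B_a}$ for some $a>0$. Let $L(x):=\rho(B_a(x))$ be the mass near $x$.

\begin{lem}\label{lem:local}
There is a constant $c$ such that $\e\int_H L^k\,d\rho\le c\,\e\rho(H)$ for $k=1,2$ and every Borel set $H$.
\end{lem}

\begin{proof}
Let $m:=\sup_x\e L(x)<\infty$ and $L_p(x):=\sum_{q\ne p}|\eta_q|(B_a(x))$. This is a sum of independent variables with values in $[0,1]$, so $\Var L_p(x)\le\e L_p(x)\le m$. Thus $\e(1+L_p(x))^2\le(1+m)^2+m=:c$. Since $L\le1+L_p$ and $L_p$ is independent of $\eta_p$,
\[
 \e\int_HL^k\,d|\eta_p|\le\e\int_H(1+L_p)^2\,d|\eta_p|\le c\,\e|\eta_p|(H).
\]
Now sum over $p$.
\end{proof}

\begin{lem}\label{lem:square}
Let each $Z_{p,q}\ge0$ be a measurable function of $(\eta_p,\eta_q)$. If $T=\sum_{p,q}Z_{p,q}$ has finite mean, then
\[
 \Var T\le\sum_j\e\Bigl[\Bigl(\sum_q(Z_{j,q}+Z_{q,j})\Bigr)^2\Bigr].
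\]
\end{lem}

\begin{proof}
Expand $T^2=\sum Z_{p,q}Z_{r,s}$. By independence, the terms with $\{p,q\}\cap\{r,s\}=\varnothing$ have total mean at most $(\e T)^2$. Any other term has a shared index $j$, and so appears in the expansion of the $j$-th square on the right.
\end{proof}

\subsection{Proof of the strong law}

\begin{proof}[Proof of Theorem~\ref{thm:centering}]
Split the real and imaginary parts of $f$ and of each $\eta_p$ into positive and negative parts. Then $(\nu_R*\widetilde{\nu_R})(f)$ becomes a finite linear combination, with constant coefficients, of sums
\[
 T_R=\sum_{p,q}Z_{p,q},\qquad Z_{p,q}=\int_{B_R}\int_{B_R}g(x-y)\,d\Phi_p(x)\,d\Psi_q(y),
\]
where $0\le g\le\one_{B_a}$ and the positive measures $\Phi_p,\Psi_p\le|\eta_p|$ are functions of $\eta_p$. The quantity $(\rho_R*\widetilde{\rho_R})(|f|)$ is also such a sum. It therefore suffices to show that $\e T_R\lesssim R^d$ and that Lemma~\ref{lem:monotone} applies to $T_R$.

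Clearly $T_R$ is non-decreasing in $R$. A pair $(x,y)$ counted in $T_{R+1}$ but not in $T_R$ has a point in $B_{R+1}\setminus B_R$. Hence Lemma~\ref{lem:local} and~\eqref{eq:shell}, applied to $\e\rho$, give
\[
 \e T_R\le\e\int_{B_R}L\,d\rho\lesssim R^d,\qquad
 \e(T_{R+1}-T_R)\le2\,\e\int_{B_{R+1}\setminus B_R}L\,d\rho\lesssim R^{d-1}.
\]
Both $\sum_qZ_{j,q}$ and $\sum_qZ_{q,j}$ are at most $\int_{B_R}L\,d|\eta_j|$. By Lemma~\ref{lem:square}, the Cauchy--Schwarz inequality with $|\eta_j|(\R^d)\le1$, and Lemma~\ref{lem:local},
\[
 \Var T_R\le4\sum_j\e\Bigl[\Bigl(\int_{B_R}L\,d|\eta_j|\Bigr)^2\Bigr]
 \le4\,\e\int_{B_R}L^2\,d\rho\lesssim R^d.\qedhere
\]
\end{proof}

\subsection{Uniform translation boundedness}

Theorem~\ref{thm:TB} is the case $\nu=\mu_\xi$ of the next statement.

\begin{prop}\label{prop:TB}
The family $(\gamma_\nu^{(R)})_{R\ge1}$ is almost surely uniformly TB.
\end{prop}

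\begin{proof}
Let $h(z):=\rho_R(B_2(z))$. For $t\in\R^d$, Tonelli's theorem gives
\[
 I(t):=\int h(z)h(z-t)\,dz=\iint m_d\bigl(B_2(x)\cap B_2(y+t)\bigr)\,d\rho_R(x)\,d\rho_R(y).
\]
The intersection contains $B_1(x)$ if $x-y\in B_1(t)$, and it is empty if $x-y\notin B_4(t)$. As $I(t)\le I(0)$ by Cauchy--Schwarz,
\[
 m_d(B_1)\,(\rho_R*\widetilde{\rho_R})(B_1(t))\le I(t)\le I(0)\le m_d(B_2)\,(\rho_R*\widetilde{\rho_R})(B_4).
\]
Therefore $\|\gamma_\nu^{(R)}\|_{\mathrm{TB}}\le2^d\gamma_\rho^{(R)}(B_4)$. The right-hand side is almost surely bounded as $R\to\infty$, by Theorem~\ref{thm:centering} for the family $(|\eta_p|)$ and $f=\one_{B_4}$. On any interval $[1,R_0]$ it is bounded because $\rho(B_{R_0})<\infty$.
\end{proof}

\section{The random autocorrelation}\label{sec:auto}

From now on we assume that $\gamma_\mu$ exists. It remains to compute a mean, and for this we first freeze the displacements. Fix $f\in C_c(\R^d)$. For $u,v\in\R^d$ put
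\begin{equation}\label{eq:P}
 P_R(u,v):=\frac1{m_d(B_R)}\sum_{p,q\in X}\mu(p)\overline{\mu(q)}\,
 \one_{B_R}(p+u)\,\one_{B_R}(q+v)\,f(p-q+u-v),
\end{equation}
and let $D_R(u,v)$ be the contribution of the terms with $p=q$.

\begin{lem}\label{lem:shift}
The functions $P_R$ and $D_R$ are bounded uniformly in $R\ge1$, $u$ and $v$. For fixed $u,v$, as $R\to\infty$,
\[
 P_R(u,v)\longrightarrow\gamma_\mu\bigl(f(\cdot+u-v)\bigr),\qquad D_R(u,v)-e_R\,f(u-v)\longrightarrow0.
\]
\end{lem}

\begin{proof}
Since $\mu$ is TB, the sums $\sum_q|\mu(q)f(x-q)|$ and $\sum_p|\mu(p)f(p-x)|$ are bounded in $x$. The uniform bound now follows from the first estimate in~\eqref{eq:shell}.

Replace the two indicators in~\eqref{eq:P} by $\one_{B_R}(p)\one_{B_R}(q)$. This affects only terms in which $p$ or $q$ is within distance $\|u\|+\|v\|$ of the sphere $\partial B_R$. By the second estimate in~\eqref{eq:shell}, it changes $P_R$ and $D_R$ by $O(1/R)$ for fixed $u,v$. After the replacement they equal $\gamma_\mu^{(R)}(f(\cdot+u-v))$ and $e_Rf(u-v)$.
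\end{proof}

\begin{proof}[Proof of \eqref{eq:corrected}]
Let $\xi'$ be an independent copy of $\xi$, so that $\xi-\xi'$ has law $\kappa$. The pair $(\xi_p,\xi_q)$ is distributed as $(\xi,\xi')$ if $p\ne q$, and as $(\xi,\xi)$ if $p=q$. Expectations can be taken term by term, because $\e\gamma_\rho^{(R)}(|f|)<\infty$. By Lemma~\ref{lem:shift} and dominated convergence,
\begin{align*}
 \e\gamma_{\mu_\xi}^{(R)}(f)&=\e\bigl[P_R(\xi,\xi')+D_R(\xi,\xi)-D_R(\xi,\xi')\bigr]\\
 &=(\gamma_\mu*\kappa)(f)+e_R\,\bigl(f(0)-\kappa(f)\bigr)+o(1).
\end{align*}
Put $\sigma^{(R)}:=\gamma_{\mu_\xi}^{(R)}-e_R(\delta_0-\kappa)-\gamma_\mu*\kappa$. By Theorem~\ref{thm:centering}, $\sigma^{(R)}(f)\to0$ almost surely. These measures are almost surely uniformly TB, by Proposition~\ref{prop:TB} and because $e_R$ is bounded and $\gamma_\mu*\kappa$ is TB. Lemma~\ref{lem:test} gives~\eqref{eq:corrected}.
\end{proof}

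\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Part (i) is immediate from~\eqref{eq:corrected}. If $\xi$ is not almost surely constant, then $\kappa(\{0\})=\sum_x\pe(\xi=x)^2<1$, so $(\delta_0-\kappa)(f)\ne0$ for some $f\in C_c(\R^d)$. On the event where~\eqref{eq:corrected} holds, $\gamma_{\mu_\xi}^{(R)}(f)$ can then converge only if $e_R$ does. This proves (ii).
\end{proof}

\subsection{The observed energy}

The last assertion of Theorem~\ref{thm:corrected} follows from~\eqref{eq:corrected} and the next lemma, applied with $\zeta_p=\delta_{\xi_p}$.

\begin{lem}\label{lem:energy}
Let $(\zeta_p)_{p\in X}$ be i.i.d.\ random positive measures of uniformly bounded mass, whose mean $\chi$ is a probability measure. Then almost surely
\[
 T_R:=\sum_{p\in X}|\mu(p)|^2\,\zeta_p(B_R-p)=\En_R+o(R^d).
\]
\end{lem}

\begin{proof}
We have $\e T_R=(\varepsilon*\chi)(B_R)$, and $\varepsilon*\chi$ is TB. The summands are independent, nonnegative, uniformly bounded and non-decreasing in $R$. Thus $\Var T_R\lesssim\e T_R$, and by~\eqref{eq:shell} Lemma~\ref{lem:monotone} applies. Finally,
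\[
 R^{-d}(\e T_R-\En_R)=\int R^{-d}\bigl(\varepsilon(B_R-u)-\varepsilon(B_R)\bigr)\,d\chi(u)\longrightarrow0,
\]
since by~\eqref{eq:shell} the integrand is uniformly bounded and tends to zero pointwise.
\end{proof}

\section{The random diffraction}\label{sec:diff}

We use two textbook facts \cite[Chs.~8--9]{BG}. The Fourier transform of the positive definite TB measure $\gamma_\mu$ is a positive tempered measure (Bochner--Schwartz). For every finite measure $\sigma$ one has $\widehat{\gamma_\mu*\sigma}=\widehat\sigma\,\widehat{\gamma_\mu}$, where $\widehat\sigma(\lambda)=\int e^{-2\pi i\langle\lambda,x\rangle}\,d\sigma(x)$.

\begin{proof}[Proof of Theorem~\ref{thm:diffraction}]
The Fourier transform is continuous on $\Sp$, and $\widehat\kappa=|\varphi_\xi|^2$. So~\eqref{eq:corrected} gives, almost surely,
\begin{equation}\label{eq:fourier}
 \widehat{\gamma_{\mu_\xi}^{(R)}}-e_R\,(1-|\varphi_\xi|^2)\,m_d\longrightarrow|\varphi_\xi|^2\,\widehat{\gamma_\mu}
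 \qquad\text{in }\Sp.
\end{equation}
If $e_R\to\En$, we obtain the stated limit, which is $\widehat{\gamma_{\mu_\xi}}$ by Theorem~\ref{thm:criterion}(i).
\end{proof}

\paragraph{Recovery.}
Corollaries~1.5 and~6.3 of~\cite{AS} follow as they do there. If $\En$ exists and $\widehat{\gamma_\mu}$ is pure point, then $|\varphi_\xi|^2\widehat{\gamma_\mu}$ is the pure point part of $\widehat{\gamma_{\mu_\xi}}$. If instead $\pe_\xi$ has no atoms, the points $p+\xi_p$ are almost surely distinct, so $\En_{\xi,R}=\sum_{x\in B_R}|\mu_\xi(\{x\})|^2$ is observable, and $\En_{\xi,R}/m_d(B_R)$ may replace $e_R$ in~\eqref{eq:fourier}. In either case one realization determines $\widehat{\gamma_\mu}$, provided that $\varphi_\xi$ is known and has no zeros.

\section{Independent marks}\label{sec:marks}

Section~\ref{sec:centering} already covers marks, so only the mean has to be recomputed.

\begin{proof}[Proof of Theorem~\ref{thm:marks}]
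To obtain $\gamma_{\mu_\Theta}^{(R)}(f)$, integrate the $(p,q)$ term of~\eqref{eq:P} against $\Theta_p\otimes\overline{\Theta_q}$. The mean of this product measure is $\theta\otimes\overline\theta$ if $p\ne q$. If $p=q$, one must add the finite measure $K:=\e(\Theta\otimes\overline\Theta)-\theta\otimes\overline\theta$. The map $(u,v)\mapsto u-v$ sends $\theta\otimes\overline\theta$ to $\kappa$ and $K$ to $M-\kappa$. Hence Fubini's theorem, Lemma~\ref{lem:shift} and dominated convergence give
\[
 \e\gamma_{\mu_\Theta}^{(R)}(f)=\int P_R\,d(\theta\otimes\overline\theta)+\int D_R\,dK
 =(\gamma_\mu*\kappa)(f)+e_R\,(M-\kappa)(f)+o(1).
\]
Theorem~\ref{thm:centering}, Proposition~\ref{prop:TB} and Lemma~\ref{lem:test} now yield the limit in (i), as in the proof of~\eqref{eq:corrected}. For atomic marks, apply Lemma~\ref{lem:energy} to $\zeta_p=c_\Theta^{-1}\sum_k|\alpha_{p,k}|^2\delta_{\xi_{p,k}}$, whose mass is at most $C^2/c_\Theta$. It gives $\En_{\Theta,R}=\En_R+o(R^d)$ almost surely, which completes (i).

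Part (ii) follows from (i) and the facts recalled in Section~\ref{sec:diff}, because $\widehat\kappa=|\widehat\theta|^2$ and
\[
 \widehat M(\lambda)-\widehat\kappa(\lambda)=\e\bigl|\widehat\Theta(\lambda)-\widehat\theta(\lambda)\bigr|^2=\Var(\widehat\Theta)(\lambda).
\]

For (iii), a deterministic mark has $M=\kappa$, and then (i) gives $\gamma_{\mu_\Theta}=\gamma_\mu*\kappa$. Conversely, suppose that $M=\kappa$. By the last display, the continuous functions $\widehat\Theta$ and $\widehat\theta$ almost surely agree on $\mathbb Q^d$, so $\Theta=\theta$ almost surely. A mark that is not deterministic therefore has $(M-\kappa)(f)\ne0$ for some $f\in C_c(\R^d)$. On the event where (i) holds, $\gamma_{\mu_\Theta}^{(R)}(f)$ then converges only if $e_R$ does.
\end{proof}

\subsection*{Use of artificial intelligence}

This note, including its proofs, was written by an AI system.

\end{document}
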